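\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\g}{\mathfrak{g}}
\def\C{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\alt}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

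\title[Characters and the canonical bundle of complex solvmanifolds]{Characters and the canonical bundle of complex solvmanifolds: short proofs of the theorems of Andrada and Tolcachier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Andrada and Tolcachier on the canonical bundle of a Lie group with a left invariant complex structure and of its compact quotients. First we derive their characterization of closed invariant $(n,0)$-forms, by the vanishing of the Koszul form $\psi$, from Cartan's formula and one trace. Next we trivialize the canonical bundle of any connected solvable group directly from Lie's theorem. Then we obtain their obstruction $\psi([\g,\g])=0$ from the maximum modulus principle, which also turns it into a necessary and sufficient criterion. Finally, we recover their results in hypercomplex geometry.
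\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A complex manifold $M$ of complex dimension $n$ has trivial canonical bundle $K_M$ when it carries a holomorphic $(n,0)$-form without zeros. Compact manifolds for which $K_M$, or one of its powers, is trivial are the basic examples of non-K\"ahler Calabi--Yau manifolds \cite{To}. Many of them are quotients $\Gamma\backslash G$ of a Lie group with a left invariant complex structure $J$.

For nilpotent $G$, Barberis, Dotti and Verbitsky \cite{BDV} proved that a left invariant $(n,0)$-form is always holomorphic. For solvable $G$ there are three possibilities:
\begin{itemize}
\item an invariant form trivializes the canonical bundle, as in the six-dimensional examples studied in \cite{FOU};
\item the bundle is not trivial, as for Inoue surfaces;
\item the bundle is trivial, but no trivializing section is invariant.
\end{itemize}
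The last possibility was pointed out by Andrada and Tolcachier \cite{AT} and explored in dimension six in \cite{Tol}. Their first example already displays the pattern behind our proofs.

\begin{example}[{\cite[\S1]{AT}}]\label{ex:kodaira}
Let $G=\R\ltimes H_3$ be the simply connected group with brackets
\[ [e_0,e_1]=e_2,\qquad [e_0,e_2]=-e_1,\qquad [e_1,e_2]=e_3, \]
and put $Je_0=e_3$, $Je_1=e_2$. If $\sigma\neq0$ is a left invariant $(2,0)$-form and $t$ is the coordinate on $\R$, then $\e^{it}\sigma$ is closed although $\sigma$ is not. The factor $\e^{it}$ is a character of $G$, and it is an eigenvalue of the adjoint action on $\alt^2\g_\C$. Its differential at the identity is $-\frac i2\psi$, where $\psi=-2e^0$ is the Koszul form of Definition \ref{def:psi}.
\end{example}

The principal theorem of \cite{AT} states that a nonzero invariant $(n,0)$-form is closed exactly when $J$ is integrable and $\psi=0$. Three further theorems are built on it there. In this article we prove all four in full generality, without using any result of \cite{AT}. The original proofs are the only ones we know of in the literature, apart from the alternative routes described in Remarks \ref{rem:snow} and \ref{rem:obata}.

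In \S\ref{S:inv} we prove the characterization (Theorem \ref{thm:inv}). The argument in \cite[\S3]{AT} expands $d\sigma$ in six families of real structure constants and matches the resulting equations with those for integrability and for $\psi=0$. We contract $d\sigma$ with a vector of type $(0,1)$ and read off both conditions from the one formula that results.

In \S\ref{S:groups} we show that solvable groups have trivial canonical bundle (Theorem \ref{thm:solv}). In \cite[\S4]{AT} this requires the formula for $d\sigma$, a lemma on the nilradical, a coframe adapted to $[\g,\g]$ and the integration of a closed $1$-form. One application of Lie's theorem replaces all four steps, and simple connectivity is no longer needed.

In \S\ref{S:quotients} we treat compact quotients. The obstruction $\psi([\g,\g])=0$ is obtained in \cite[\S5]{AT}, following \cite{GP}, from a formula for the Chern--Ricci form \cite{V}, its $\partial\bar\partial$-exactness \cite{To} and Belgun's symmetrization \cite{Bel}. We use no metric and no averaging. The maximum modulus principle, applied to the quotient of two translates of a trivializing section, shows that the section is a unitary character times an invariant one (Theorem \ref{thm:quot}).

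The last section contains the theorem on hypercomplex Lie algebras (Theorem \ref{thm:hcpx}) and a verification of the example with which \cite{AT} answered a question of Verbitsky.

\section{Preliminaries}\label{S:prelim}

Triviality of a line bundle always means holomorphic triviality, and a \emph{trivializing section} is a holomorphic section without zeros. We call $K_M$ \emph{holomorphically torsion} if $K_M^{\otimes k}$ is trivial for some $k\geq1$. We use three textbook facts about a connected complex manifold of dimension $n$:
\begin{itemize}
\item an $(n,0)$-form is holomorphic exactly when it is closed;
\item if the flow of a real vector field is holomorphic, so is the $(1,0)$-part of the field;
\item a holomorphic function whose modulus attains a maximum is constant.
\end{itemize}

\subsection{Invariant complex structures}
Let $\g$ be a real Lie algebra of dimension $2n$ with an almost complex structure, that is, an endomorphism $J$ with $J^2=-\I$. Linear maps and forms are extended $\C$-linearly to $\g_\C=\g^{1,0}\oplus\g^{0,1}$, where the summands are the eigenspaces of $J$ for $i$ and $-i$. The projection onto $\g^{1,0}$ is
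\[ P=\tfrac12(\I-iJ). \]
One says that $J$ is \emph{integrable}, or a \emph{complex structure}, if $\g^{0,1}$ is a subalgebra. This is equivalent to the vanishing of
\[ N_J(x,y)=[x,y]+J[Jx,y]+J[x,Jy]-[Jx,Jy]. \]

The forms annihilated by all contractions $\iota_Z$, $Z\in\g^{0,1}$, are the pullbacks of forms on the $n$-dimensional space $\g_\C/\g^{0,1}$, and a nonzero $(n,0)$-form $\sigma$ is the pullback of a volume form. Hence:
\begin{enumerate}
\item[(a)] $\iota_Y\sigma=0$ if and only if $Y\in\g^{0,1}$;
\item[(b)] a form annihilated by all these $\iota_Z$ is a multiple of $\sigma$ if it has degree $n$, and is zero if it has degree $n+1$.
\end{enumerate}
Evaluating on the vectors $x+iJx$, $x\in\g$, we also see that
\begin{enumerate}
\item[(c)] a real $1$-form which vanishes on $\g^{0,1}$ is zero.
\end{enumerate}

From now on $G$ is a connected Lie group with Lie algebra $\g$, and tensors on $\g$ are identified with left invariant tensors on $G$. They descend to $\Gamma\backslash G$ for every \emph{uniform lattice} $\Gamma$, that is, every discrete subgroup with compact quotient. A \emph{character} is a Lie group homomorphism $G\to\C^\times$, and it is \emph{unitary} if it has modulus $1$.

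\section{Invariant trivializing sections and the Koszul form}\label{S:inv}

In this section we compute the differential of an invariant $(n,0)$-form. The answer involves the following $1$-form, which goes back to Koszul \cite{Kos}.

\begin{definition}\label{def:psi}
The \emph{Koszul form} of an almost complex structure $J$ on $\g$ is
\[ \psi(x)=\Tr(J\ad x)-\Tr\ad(Jx),\qquad x\in\g. \]
\end{definition}

\begin{theorem}[{\cite[\S3]{AT}}]\label{thm:inv}
Let $J$ be an almost complex structure on a real Lie algebra $\g$ of dimension $2n$, and let $\sigma\neq0$ be an $(n,0)$-form. Then $\sigma$ is closed if and only if $J$ is integrable and $\psi=0$. Moreover, for every integrable $J$,
\begin{equation}\label{eq:dsigma}
d\sigma=\tfrac i2\,\psi\wedge\sigma.
\end{equation}
\end{theorem}

\begin{proof}
Let $Z\in\g^{0,1}$. Since $\iota_Z\sigma=0$, Cartan's formula gives $\iota_Zd\sigma=\mathcal L_Z\sigma$, that is,
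\begin{equation}\label{eq:cartan}
(\iota_Zd\sigma)(Y_1,\dots,Y_n)=-\sum_{j=1}^n\sigma(Y_1,\dots,[Z,Y_j],\dots,Y_n).
\end{equation}
If $Y_1=W\in\g^{0,1}$, only the first term survives, so $\iota_W\iota_Zd\sigma=-\iota_{[Z,W]}\sigma$. By (a), $d\sigma=0$ therefore forces $J$ to be integrable.

Assume now that $J$ is integrable. Then $\iota_W\iota_Zd\sigma=0$ for all $W\in\g^{0,1}$, so $\iota_Zd\sigma$ is a multiple of $\sigma$ by (b). Taking a basis of $\g^{1,0}$ for the $Y_j$ in \eqref{eq:cartan}, we find that the factor is $-\Tr(P\ad Z)$. As $JZ=-iZ$,
\[ \psi(Z)=\Tr\big((J+i\I)\ad Z\big)=2i\Tr(P\ad Z). \]
Thus $\iota_Zd\sigma=\frac i2\psi(Z)\sigma=\iota_Z(\frac i2\psi\wedge\sigma)$, and \eqref{eq:dsigma} follows from (b). In particular $d\sigma=0$ exactly when $\psi$ vanishes on $\g^{0,1}$, which by (c) means $\psi=0$.
\end{proof}

\begin{remark}
The ingredients are classical. Koszul \cite{Kos} obtained $\psi$ from an invariant volume form, and the implication from $d\sigma=0$ to integrability is familiar (see \cite{Hi} for $n=3$). Formula \eqref{eq:dsigma} is the basis-free form of an expression in \cite[\S3]{AT}; compare also \cite{GZ}.
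\end{remark}

\section{The canonical bundle of a solvable Lie group via Lie's theorem}\label{S:groups}

Here we trivialize the dual bundle $K_G^{-1}$. We start from the usual anticanonical sections of a homogeneous complex manifold, namely exterior products of the vector fields generating the action, and we select one without zeros. This section is independent of \S\ref{S:inv}.

\begin{theorem}[{\cite[\S4]{AT} for simply connected $G$}]\label{thm:solv}
Let $G$ be a connected solvable Lie group of dimension $2n$ with a left invariant complex structure, and let $\sigma\neq0$ be a left invariant $(n,0)$-form. Then $\chi\sigma$ is closed for some character $\chi$ of $G$. In particular, $K_G$ is trivial.
\end{theorem}

\begin{proof}
For $w\in\alt^n\g_\C$, let $w^R$ be the right invariant field of $n$-vectors equal to $w$ at $1_G$. Real right invariant vector fields flow by left translations, so their $(1,0)$-parts are holomorphic. Taking exterior products and complex linear combinations, we see that the $(n,0)$-part of $w^R$ is a holomorphic section of $K_G^{-1}$. Its pairing with $\sigma$ at $g\in G$ is $\sigma(\Ad(g^{-1})w)$.

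By Lie's theorem, $\alt^n\g_\C$ has a basis $w_1,w_2,\dots$ such that
\[ \Ad(g)w_j\in\chi_j(g)\,w_j+\spn\{w_1,\dots,w_{j-1}\},\qquad g\in G, \]
for some characters $\chi_j$. Let $j$ be the least index with $\sigma(w_j)\neq0$, and rescale so that $\sigma(w_j)=1$. Then $\sigma(\Ad(g^{-1})w_j)=\chi_j(g)^{-1}$. Hence the $(n,0)$-part of $w_j^R$ has no zeros, and its dual section $\chi_j\sigma$ is holomorphic.
\end{proof}

If $G$ is nilpotent then $\Ad(g)$ is unipotent, so $\chi_j=1$ and we recover the result of \cite{BDV} quoted in the introduction.

\begin{remark}\label{rem:snow}
For simply connected solvable $G$, one can also deduce the triviality of $K_G$ from Snow's local biholomorphism $G\to G_\C/G^{0,1}$ \cite{Sn}. That route relies on two structure theorems, recalled in \cite[\S2.2]{Kan}: the subgroup $G^{0,1}$ is closed, and the quotient is biholomorphic to $\C^n$. The Oka--Grauert principle is not available in general, since Kanda \cite{Kan} has shown that $(G,J)$ need not be Stein.
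\end{remark}

\section{The obstruction for compact quotients via the maximum principle}\label{S:quotients}

We now show that on a compact quotient every trivializing section has the shape seen in Example \ref{ex:kodaira}. The group need not be solvable.

\begin{theorem}\label{thm:quot}
Let $G$ be a connected Lie group of dimension $2n$ with a left invariant complex structure, $\Gamma$ a uniform lattice, $M=\Gamma\backslash G$ and $k\geq1$. Then $K_M^{\otimes k}$ is trivial if and only if $G$ has a unitary character $f$ with
\[ f|_\Gamma=1\qquad\text{and}\qquad df_{1_G}=-\tfrac{ik}2\,\psi. \]
In particular, if $K_M$ is holomorphically torsion then $\psi([\g,\g])=0$.
\end{theorem}

\begin{proof}
Fix a left invariant $(n,0)$-form $\sigma\ne0$. By \eqref{eq:dsigma} and the Leibniz rule, a smooth section $f\sigma^{\otimes k}$ on $G$ is holomorphic exactly when
\begin{equation}\label{eq:hol}
Zf=-\tfrac{ik}2\,\psi(Z)f\qquad\text{for all }Z\in\g^{0,1}.
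\end{equation}
A character as in the statement satisfies \eqref{eq:hol} and is $\Gamma$-invariant, so it yields a trivializing section on $M$.

Conversely, let $f\sigma^{\otimes k}$ be the lift to $G$ of a trivializing section, scaled so that $f(1_G)=1$. Left translations are biholomorphic and preserve $\sigma$. Hence, for $a,b\in G$, the function
\[ h_{a,b}(g)=\frac{f(ag)}{f(bg)} \]
is a quotient of two trivializing sections of $K_G^{\otimes k}$, and so it is holomorphic on $G$.

Since $M$ is compact, $|f|$ attains its maximum at some $a$ and its minimum at some $b$. Then $|h_{a,b}|$ attains its maximum at $1_G$, so $h_{a,b}$ is constant, and
\[ \frac{\max|f|}{\min|f|}=|h_{a,b}(1_G)|=|h_{a,b}(a^{-1}b)|=\frac{\min|f|}{|f(ba^{-1}b)|}\leq1. \]
Thus $|f|\equiv1$. For every $c\in G$ the function $h_{c,1_G}$ now has modulus $1$, so it is constant too. This says that $f(cg)=f(c)f(g)$. Hence $f$ is a unitary character, and $f|_\Gamma=1$ because $f$ is $\Gamma$-invariant. By \eqref{eq:hol}, the real $1$-form $i\,df_{1_G}-\frac k2\psi$ vanishes on $\g^{0,1}$, so it is zero by (c).

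The last assertion holds because the differential of a character vanishes on $[\g,\g]$.
\end{proof}

That last assertion is the obstruction of \cite[\S5]{AT}. A group with a uniform lattice is unimodular \cite[Lemma 6.2]{Mil}, so it can also be written as $\Tr(J\ad[x,y])=0$ for all $x,y\in\g$.

\begin{corollary}\label{cor:periods}
Suppose in addition that $G$ is simply connected and $\psi([\g,\g])=0$, and let $\Psi:G\to\R$ be the homomorphism with differential $\psi$. Then $K_M^{\otimes k}$ is trivial if and only if $k\Psi(\Gamma)\subset4\pi\Z$.
\end{corollary}

\begin{proof}
The only character with differential $-\frac{ik}2\psi$ is $\e^{-ik\Psi/2}$.
\end{proof}

For solvable $G$, the section $\e^{-i\Psi/2}\sigma$ is the one used in \cite[\S5]{AT} and \cite{Tol} to construct examples. The corollary shows that their construction finds every complex solvmanifold with trivial canonical bundle.

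\section{Consequences in hypercomplex geometry}\label{S:hcpx}

A \emph{hypercomplex structure} on $\g$ consists of complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. For each unit vector $a\in\R^3$, the almost complex structure $J_a=\sum_\alpha a_\alpha J_\alpha$ is then integrable, since it is parallel for a torsion-free connection, the Obata connection \cite{Ob}. We write $\psi_\alpha$ for the Koszul form of $J_\alpha$.

\begin{theorem}[{\cite[\S6]{AT}}]\label{thm:hcpx}
Let $\g$ be a hypercomplex Lie algebra of dimension $4n$. If one of $J_1,J_2,J_3$ has a nonzero closed $(2n,0)$-form, then so does every $J_a$.
\end{theorem}

\begin{proof}
For $x\in\g$ put $D=J_3\ad x-\ad(J_3x)$. Then $DJ_3-J_3D=N_{J_3}(x,\cdot)=0$. So $J_2D$ anticommutes with $J_3$ and has trace zero, that is, $\Tr(J_1\ad x)=\Tr(J_2\ad(J_3x))$. Subtracting $\Tr\ad(J_1x)=\Tr\ad(J_2J_3x)$ and permuting the indices cyclically, we get
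\begin{equation}\label{eq:cyclic}
\psi_1=\psi_2\circ J_3,\qquad\psi_2=\psi_3\circ J_1,\qquad\psi_3=\psi_1\circ J_2.
\end{equation}
If one $\psi_\alpha$ vanishes, then all three do, and so does the Koszul form $\sum_\alpha a_\alpha\psi_\alpha$ of $J_a$. Now apply Theorem \ref{thm:inv}.
\end{proof}

\begin{remark}\label{rem:obata}
The idea of taking a trace of the Nijenhuis identity is that of \cite{AT}. We have only arranged it to give \eqref{eq:cyclic} with no hypothesis on the $\psi_\alpha$. Another approach goes through the connection induced by the Obata connection on the canonical bundle; see \cite{BDV} and \cite[Lemma 5.1]{BFGV}.
\end{remark}

If the Obata holonomy of a hypercomplex manifold lies in $\SL(n,\mathbb H)$, then the canonical bundle of each $J_\alpha$ is trivial \cite{Ver}. Verbitsky asked whether, in the compact case, triviality for $J_1$ implies this holonomy reduction. We close by checking the counterexample of Andrada and Tolcachier.

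\begin{example}[{\cite[\S6]{AT}}]
Let $\g$ be the complex Lie algebra with basis $e_1,\dots,e_4$ and brackets
\[ [e_2,e_3]=e_1,\qquad[e_2,e_4]=e_2,\qquad[e_3,e_4]=-e_3, \]
regarded as a real Lie algebra of dimension $8$. Define anticommuting $\C$-linear almost complex structures by $J_1=\diag(i,-i,i,-i)$ and $J_2e_1=e_2$, $J_2e_3=e_4$, and let $J_3=J_1J_2$. The two eigenspaces of $J_1$ in $\g$ are subalgebras, so $N_{J_1}=0$. For $J=J_2,J_3$ we have $Je_1=ce_2$ and $Je_3=ce_4$, with $c=1,-i$ respectively. The skew tensor $N_J$ is $\C$-bilinear and satisfies $N_J(Jx,y)=-JN_J(x,y)$, so it is determined by $N_J(e_1,e_3)=cJe_1-c^2e_2=0$. Hence the triple is hypercomplex.

For $x=\sum x_je_j$, the complex matrix of $\ad x$ has diagonal $(0,-x_4,x_4,0)$. Real traces are twice the real parts of complex ones, so $\psi_1(x)=-4\operatorname{Im}x_4$. By \eqref{eq:cyclic},
\[ \psi_2(e_3)=\psi_3(ie_3)=\psi_1(ie_4)=-4, \]
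and therefore neither $\psi_2$ nor $\psi_3$ vanishes on $[\g,\g]$.

The simply connected group is $G=N\rtimes\C$, where $N=\C^2\times\C$ has the product
\[ (v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12\det(v,v')\big), \]
and $w\in\C$ fixes $z$ and acts on $v$ by $\diag(\e^{-w},\e^w)$. Choose $t>0$ with $\e^t+\e^{-t}=3$. The matrix $\diag(\e^{-t},\e^t)$ is conjugate over $\R$ to $\left[\begin{smallmatrix}0&-1\\1&3\end{smallmatrix}\right]$, so it preserves a lattice $L\subset\R^2$, which we scale to have covolume $1$. Then $\det$ takes values in $\Z[i]$ on $L+iL$, and
\[ \Gamma=\big((L+iL)\times\tfrac12\Z[i]\big)\rtimes(t\Z+\pi i\Z) \]
is a uniform lattice. The character $\e^{2i\operatorname{Im}w}$ is trivial on $\Gamma$ and has differential $-\frac i2\psi_1$. By Theorem \ref{thm:quot}, the canonical bundle of $\Gamma\backslash G$ is trivial for $J_1$ and is not holomorphically torsion for $J_2$ or $J_3$. So the Obata holonomy is not contained in $\SL(2,\mathbb H)$.
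\end{example}

\begin{thebibliography}{99}

\bibitem{AT} A. Andrada, A. Tolcachier, On the canonical bundle of complex solvmanifolds and applications to hypercomplex geometry, \emph{Transform. Groups} \textbf{31} (2026); arXiv:2307.16673.

\bibitem{BDV} M. L. Barberis, I. G. Dotti, M. Verbitsky, Canonical bundles of complex nilmanifolds, with applications to hypercomplex geometry, \emph{Math. Res. Lett.} \textbf{16} (2009), 331--347.

\bibitem{Bel} F. A. Belgun, On the metric structure of non-K\"ahler complex surfaces, \emph{Math. Ann.} \textbf{317} (2000), 1--40.

\bibitem{BFGV} B. Brienza, U. Fowdar, G. Gentili, L. Vezzoni, The holonomy of the Obata connection on Joyce hypercomplex manifolds, arXiv:2509.07722.

\bibitem{FOU} A. Fino, A. Otal, L. Ugarte, Six dimensional solvmanifolds with holomorphically trivial canonical bundle, arXiv:1401.0512.

\bibitem{GP} F. Giusti, F. Podest\`a, Real semisimple Lie groups and balanced metrics, arXiv:2106.14557.

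\bibitem{GZ} Y. Guo, F. Zheng, Hermitian geometry of Lie algebras with abelian ideals of codimension $2$, arXiv:2212.04887.

\bibitem{Hi} N. Hitchin, The geometry of three-forms in six dimensions, \emph{J. Differential Geom.} \textbf{55} (2000), 547--576.

\bibitem{Kan} S. Kanda, A solvmanifold with a left-invariant complex structure whose universal cover is not Stein, arXiv:2607.07059.

\bibitem{Kos} J.-L. Koszul, Sur la forme hermitienne canonique des espaces homog\`enes complexes, \emph{Canad. J. Math.} \textbf{7} (1955), 562--576.

\bibitem{Mil} J. Milnor, Curvatures of left invariant metrics on Lie groups, \emph{Adv. Math.} \textbf{21} (1976), 293--329.

\bibitem{Ob} M. Obata, Affine connections on manifolds with almost complex, quaternion or Hermitian structure, \emph{Japan. J. Math.} \textbf{26} (1956), 43--77.

\bibitem{Sn} D. M. Snow, Invariant complex structures on reductive Lie groups, \emph{J. Reine Angew. Math.} \textbf{371} (1986), 191--215.

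\bibitem{Tol} A. Tolcachier, Six-dimensional complex solvmanifolds with non-invariant trivializing sections of their canonical bundle, arXiv:2412.02325.

\bibitem{To} V. Tosatti, Non-K\"ahler Calabi--Yau manifolds, \emph{Contemp. Math.} \textbf{644} (2015), 261--277.

\bibitem{Ver} M. Verbitsky, Hypercomplex manifolds with trivial canonical bundle and their holonomy, arXiv:math/0406537.

\bibitem{V} L. Vezzoni, A note on canonical Ricci forms on $2$-step nilmanifolds, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 325--333.

\end{thebibliography}

\end{document}
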